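\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\newcommand{\WCG}{\mathrm{WCG}}
\newcommand{\st}{\mathbf{s}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sIn}{\mathsf{in}}
\newcommand{\sOut}{\mathsf{out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\parbox{0.96\textwidth}{#1}}\par\medskip}
\newcommand{\topic}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{\bf Tight bounds on approximate pure Nash equilibria in weighted congestion games with polynomial latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large $\alpha$ must be for $\alpha$-improvement moves to converge, and for $\alpha$-approximate pure Nash equilibria to exist, in weighted congestion games with polynomial latencies of maximum degree $d\geq 2$. For both questions the best known upper bound was a number $\rho_d\leq d$ due to Caragiannis and Fanelli, and the best known lower bound was $\Omega(\sqrt d/\ln d)$.

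We first show that every such game has an $\alpha_d$-approximate potential function, where
\[
\alpha_d=\max_{0\leq y\leq 1}\frac{(d+1)(1+y)^d+y^{d+1}}{d+(1+y)^{d+1}}=d-2\ln d+o(1).
\]
This factor is strictly below $\rho_d$ and is optimal for every $d$: for each smaller $\alpha$, some game has a cycle of $\alpha$-improvement moves. We then construct games with no $\alpha$-approximate pure Nash equilibrium for $\alpha=\alpha_d-O(d^32^{-d/2})$. This determines the threshold for existence up to an exponentially small additive term.
\end{abstract}

\section{Introduction}\label{sec:intro}

A pure Nash equilibrium is a credible prediction for a game only if it exists, and it is more credible if the players find it by improving their strategies one at a time. Congestion games have both properties when all players have the same weight. With different weights, both can fail.

The usual remedy is to assume that a player changes her strategy only when this divides her cost by more than some factor $\alpha$. For large $\alpha$ the play always comes to rest, but a large $\alpha$ says little about the players' behavior. One therefore wants the smallest factor that works. We find this factor for weighted congestion games with polynomial latencies. The rest of this section defines the games, states the two problems we study, and compares our results with earlier ones.

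\topic{Weighted congestion games.}
We use the model and notation of Caragiannis and Fanelli~\cite{CF}.

\framed{A game in the class $\WCG(d)$ has a finite set $N$ of \emph{players} and a finite set $E$ of \emph{resources}. Player $i$ has a \emph{weight} $w_i>0$ and a non-empty set $S_i\subseteq 2^E$ of \emph{strategies}. For $P\subseteq N$, write $w(P)=\sum_{i\in P}w_i$. Resource $e$ has a \emph{coefficient} $a_e>0$ and a \emph{degree} $k_e\in\{1,\dots,d\}$. When its set of users is $P$, its \emph{load} is $w(P)$ and its \emph{latency} is
\[
\ell_e(P)=a_e\,w(P)^{k_e}.
\]
A \emph{state} $\st$ assigns a strategy $\st(i)\in S_i$ to each player $i$. The set of users of $e$ in $\st$ is $L_e(\st)=\{i: e\in\st(i)\}$, and the \emph{cost} of player $i$ is $c_i(\st)=\sum_{e\in\st(i)}\ell_e(L_e(\st))$.}

A polynomial latency with non-negative coefficients is modeled by one resource per monomial. Constant terms cause no difficulty (see the end of Section~\ref{sec:potential}).

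\topic{Equilibria and potential functions.}
Let $\alpha\geq1$, and let $[\st_{-i},s]$ be the state that results from $\st$ when player $i$ switches to $s\in S_i$. The switch is an \emph{$\alpha$-improvement move} if $\alpha\, c_i([\st_{-i},s])<c_i(\st)$. A state with no such move is an \emph{$\alpha$-approximate pure Nash equilibrium}. A real function on the states is an \emph{$\alpha$-approximate potential function} if every $\alpha$-improvement move strictly decreases it. If a game has such a function, all sequences of $\alpha$-improvement moves are finite, and the maximal ones end in $\alpha$-approximate pure Nash equilibria. A cycle of $\alpha$-improvement moves rules out such a function.

\topic{Problem statements.}
We address two problems for each degree $d$.

\framed{(I) {\sc Convergence.} Find the least $\alpha$ such that every game in $\WCG(d)$ has an $\alpha$-approximate potential function.

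\medskip
(II) {\sc Existence.} Find the infimum $\theta_d$ of the values $\alpha$ such that every game in $\WCG(d)$ has an $\alpha$-approximate pure Nash equilibrium.}

An upper bound for (I) is also one for (II), and a lower bound for (II) is also one for (I).

\topic{Related work.}
Exact potential functions exist for unweighted games~\cite{R73} and for weighted games with linear latencies~\cite{FKS05}. With quadratic latencies, pure Nash equilibria may already fail to exist~\cite{GMV05}.

Caragiannis, Fanelli, Gravin and Skopalik~\cite{CFGS15} obtained the factor $d!$ for problem (I). Hansknecht, Klimm and Skopalik~\cite{HKS14} reduced it to $d+1$, and to $4/3$ for $d=2$; see also~\cite{CGGS19}. The main theorem of Caragiannis and Fanelli~\cite{CF} gives the factor
\[
\rho_d=\sup_{x\geq0}\frac{(d+1)(1+x)^d}{d+(1+x)^{d+1}-x^{d+1}}\leq d .
\]
They conjectured that their technique cannot give a general bound better than $d$. Giannakopoulos and Po\c{c}as~\cite{GP} recovered the bound $d$ within a framework for general latencies.

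On the negative side, Hansknecht et al.~\cite{HKS14} gave two-player games showing that $\theta_4$ is at least about $1.153$. Christodoulou, Gairing, Giannakopoulos, Po\c{c}as and Waldmann~\cite{CGGPW} proved that $\theta_d=\Omega(\sqrt d/\ln d)$. To our knowledge, this and $\rho_d$ are the best previous bounds for both problems.

\topic{Our contribution.}
For an integer $k\geq1$, define
\begin{equation}\label{eq:alpha}
\varphi_k(y)=\frac{(k+1)(1+y)^k+y^{k+1}}{k+(1+y)^{k+1}},\qquad
\alpha_k=\max_{0\leq y\leq1}\varphi_k(y),\qquad
\mu_k=k^{\frac{k-1}{k+1}} .
\end{equation}
Lemma~\ref{lem:constants} shows that $0\leq\alpha_d-\mu_d<2^{-d-1}$. Hence $\alpha_d=d-2\ln d+O(\ln^2d/d)$.

We solve problem (I) exactly. Every game in $\WCG(d)$ has an $\alpha_d$-approximate potential function (Theorem~\ref{thm:upper}), and this fails for every smaller factor (Theorem~\ref{thm:cycle}). We have $\alpha_d<\rho_d$ for all $d\geq2$. The numerical gain over $\rho_d$ is small, but no further gain is possible. In particular, the conjecture of~\cite{CF} is correct up to the lower-order term $2\ln d$, and not only for potential functions of the form considered there.

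For problem (II), we prove (Theorem~\ref{thm:nonexistence} and Corollary~\ref{cor:threshold}) that
\[
\alpha_d-10\,d^32^{-d/2}\;\leq\;\theta_d\;\leq\;\alpha_d\qquad\text{for all } d\geq40 .
\]
So the gap between $\sqrt d/\ln d$ and $d$ shrinks to an additive term that is exponentially small in $d$. We also give a lower bound $\beta_d>d/(2+\ln d)$ on $\theta_d$ that holds for all $d\geq2$. Rounded values for small degrees are as follows.
\begin{center}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{lower bounds on $\theta_d$} & \multicolumn{2}{c}{approximate potentials}\\
$d$ & \cite{HKS14,CGGPW} & $\beta_d$ (new) & $\alpha_d$ (new, optimal) & $\rho_d$ \cite{HKS14,CF}\\\hline
2 & 1.054 & 1.140 & 1.306 & 1.333\\
3 & 1.107 & 1.331 & 1.759 & 1.785\\
4 & 1.153 & 1.542 & 2.309 & 2.326
\end{tabular}
\end{center}

Our potential function is a sum over resources whose marginal values approximate the weighted latencies, as in~\cite{CR09,HKS14,CF,GP}. Its terms, however, are shortest-path distances rather than explicit formulas. Obtaining a potential from a condition on closed walks is a classical idea (compare~\cite{MS96}). The new step is a sharp inequality for closed walks on a single resource.

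Our lower bounds borrow two devices from~\cite{CGGPW}. Light players can multiply the cost of a heavy player on a resource of high degree, and a heavy player can repel many light players from a resource. The construction there uses the first device on a single level. We iterate it over many levels, and we add resources that make the light players arrive in a fixed order. The iteration raises the bound to about $d/\ln d$, and the ordering removes the logarithm.

\topic{Roadmap.}
Section~\ref{sec:potential} constructs the potential function. Section~\ref{sec:lower} presents one family of games that yields all our lower bounds. Section~\ref{sec:conclusion} lists the questions that remain open.

\section{Approximate potential functions}\label{sec:potential}

The goal of this section is Theorem~\ref{thm:upper}. We first define a candidate potential function and reduce its analysis to a statement about one resource (Lemma~\ref{lem:tool}). We then collect some facts about the numbers $\alpha_k$ (Lemma~\ref{lem:constants}) and prove that statement.

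\framed{\begin{definition}\label{def:potential}
A \emph{walk} to $P\subseteq N$ is a sequence $\pi=(P_0,\dots,P_T)$ of subsets of $N$ with $P_0=\emptyset$ and $P_T=P$, in which each step adds one player (an \emph{entry}) or removes one player (an \emph{exit}). It is \emph{closed} if $P=\emptyset$. If $i_t$ is the player added or removed in step $t$, the \emph{value} of $\pi$ is
\[
\val_{k,\alpha}(\pi)=\alpha\sum_{\text{entries } t}w_{i_t}\,w(P_t)^k-\sum_{\text{exits } t}w_{i_t}\,w(P_{t-1})^k .
\]
Let $\Gamma^\alpha_e(P)$ be the infimum of $\val_{k_e,\alpha}(\pi)$ over all walks $\pi$ to $P$, and let
\[
\Gamma^\alpha(\st)=\sum_{e\in E}a_e\,\Gamma^\alpha_e(L_e(\st)).
\]
\end{definition}}

\begin{lemma}\label{lem:tool}
Let $\alpha\geq1$. If $\val_{k_e,\alpha}(\pi)\geq0$ for every resource $e$ and every closed walk $\pi$, then $\Gamma^\alpha$ is a non-negative $\alpha$-approximate potential function.
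\end{lemma}

\begin{proof}
Every walk can be closed by appending exits, which does not increase its value. So all walks have non-negative value, and $\Gamma^\alpha_e$ is finite and non-negative. Let $i\in P$. We can append the exit of $i$ to any walk to $P$, and the entry of $i$ to any walk to $P\setminus\{i\}$. Therefore
\[
w_i\,\ell_e(P)\leq a_e\big(\Gamma^\alpha_e(P)-\Gamma^\alpha_e(P\setminus\{i\})\big)\leq\alpha\, w_i\,\ell_e(P).
\]
We conclude as in~\cite[Lemma~1]{CF}. For $\st'=[\st_{-i},s]$,
\[
\Gamma^\alpha(\st')-\Gamma^\alpha(\st)\leq
\alpha w_i\sum_{e\in s\setminus\st(i)}\ell_e(L_e(\st'))-w_i\sum_{e\in\st(i)\setminus s}\ell_e(L_e(\st))
\leq w_i\big(\alpha c_i(\st')-c_i(\st)\big).
\]
The second inequality holds because $\alpha\geq1$ and the resources in $s\cap\st(i)$ have the same latency in both states. The last expression is negative for an $\alpha$-improvement move.
\end{proof}

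\begin{lemma}\label{lem:constants}
The numbers defined in \eqref{eq:alpha} have the following properties.
\begin{itemize}
\item[(a)] $\mu_k\leq\alpha_k\leq\mu_k+1/(k+2^{k+1})$ for all $k\geq1$.
\item[(b)] $1=\alpha_1<\alpha_2<\alpha_3<\cdots$.
\item[(c)] $\alpha_2>1.306$, and $\alpha_k\geq4k/7$ for all $k\geq3$.
\item[(d)] $\alpha_k<\rho_k$ for all $k\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $u>0$, the derivative of $(k+1)u^k/(k+u^{k+1})$ has the sign of $k^2-u^{k+1}$. So this function has maximum $\mu_k$, attained at $u=k^{2/(k+1)}\in[1,2]$. With $u=1+y$, the rest of $\varphi_k(y)$ is $y^{k+1}/(k+(1+y)^{k+1})$. On $[0,1]$ this term increases from $0$ to $1/(k+2^{k+1})$.

(b) We have $\varphi_1\equiv1$ and $\mu_2>1$. For $k\geq2$,
\[
\mu_{k+1}\geq(k+1)^{\frac{k-1}{k+1}}\geq\mu_k\Big(1+\frac1k\Big)^{1/3}\geq\mu_k+\frac1{4k}>\mu_k+\frac1{k+2^{k+1}},
\]
and the claim follows from (a).

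(c) First, $\varphi_2(4/5)=1279/979>1.306$. Next, $k^2\leq(7/4)^{k+1}$ holds for $k=3,4$, and then for all larger $k$ because $(5/4)^2<7/4$. Thus $\mu_k=k/k^{2/(k+1)}\geq4k/7$ for $k\geq3$.

(d) Let $y$ attain the maximum in \eqref{eq:alpha}. Since $\varphi_k(0)=1<\alpha_k$, we have $y>0$, and so
\[
(k+1)(1+y)^k=\alpha_k\big(k+(1+y)^{k+1}\big)-y^{k+1}>\alpha_k\big(k+(1+y)^{k+1}-y^{k+1}\big).\qedhere
\]
\end{proof}

One closed walk explains the definition of $\alpha_k$. A player of weight $1$ enters, and many tiny players of total weight $y$ enter after her. Then she exits, and finally they exit. As the tiny weights tend to $0$, the value tends to
\[
\alpha\Big(1+\int_1^{1+y}t^k\,dt\Big)-(1+y)^k-\int_0^yt^k\,dt,
\]
which is non-negative exactly when $\alpha\geq\varphi_k(y)$. The next proof shows that no closed walk requires a larger $\alpha$ than these do.

\begin{theorem}\label{thm:upper}
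For every $d\geq1$ and every game in $\WCG(d)$, the function $\Gamma^{\alpha_d}$ is an $\alpha_d$-approximate potential function.
\end{theorem}

\begin{proof}
The value of a walk is non-decreasing in $\alpha$. By Lemmas~\ref{lem:tool} and~\ref{lem:constants}(b), it suffices to fix $k\geq1$, put $\alpha=\alpha_k$, and show that $\val_{k,\alpha}(\pi)\geq0$ for every closed walk $\pi$.

A \emph{visit} is an entry of a player together with her next exit, and it is \emph{present} between these two steps. For a visit $v$, let $w_v$ be the weight of its player. Let $x_v$ and $y_v$ be the total weight of the \emph{other} visits present at its entry and at its exit, respectively. Put
\[
F(t)=\frac{t^{k+1}}{k+1},\qquad I(w,t)=F(w+t)-F(t),
\]
and note that $I(w,t)$ is non-negative and non-decreasing in $t\geq0$. The entry of $v$ raises $F(w(P_t))$ by $I(w_v,x_v)$, and its exit lowers it by $I(w_v,y_v)$. Since the walk is closed, these changes cancel in total. Hence $\val_{k,\alpha}(\pi)=\sum_v\Delta_v$, where $\Delta_v=\Delta(w_v,x_v,y_v)$ and
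\[
\Delta(w,x,y)=\alpha\big(w(w+x)^k-I(w,x)\big)-\big(w(w+y)^k-\alpha I(w,y)\big).
\]
If $k=1$, then $\alpha=1$ and $\Delta$ is identically $0$. From now on let $k\geq2$. The following lemma bounds the contribution of one visit.

\begin{lemma}\label{lem:visit}
Let $k\geq2$, $\alpha=\alpha_k$, $w>0$ and $x,y\geq0$. Then
\begin{align}
\Delta(w,x,y)&\geq\alpha\,x\,w^k-(\alpha-1)F(\min\{y,w\}),\label{eq:leader}\\
\Delta(w,x,y)&\geq(\alpha-1)\,I(w,\min\{x,y\})\qquad\text{if } x\geq w.\label{eq:follower}
\end{align}
\end{lemma}

\begin{proof}
All terms are homogeneous of degree $k+1$, so assume $w=1$. Write $I(t)=I(1,t)$ and
\[
D(t)=(1+t)^k-I(t),\qquad h(t)=(1+t)^k-\alpha I(t)=D(t)-(\alpha-1)I(t).
\]
Then $\Delta(1,x,y)=\alpha D(x)-h(y)$. The binomial theorem gives
\[
D(t)=\sum_{j=0}^k\binom kj\Big(1-\frac1{k+1-j}\Big)t^j .
\]
The coefficients are non-negative, and the first two are $k/(k+1)$ and $k-1\geq1$. So $D$ is non-decreasing on $[0,\infty)$, and $D(t)\geq k/(k+1)+t$.

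Let $\eta=0$ if $k\geq3$, and $\eta=1/120$ if $k=2$. We claim that
\begin{equation}\label{eq:h-monotone}
h(t')\leq h(t)+\eta\qquad\text{whenever } 1\leq t\leq t'.
\end{equation}
For $k\geq3$ and $t\geq1$, Lemma~\ref{lem:constants}(c) gives
\[
\frac{h'(t)}{(1+t)^{k-1}}=k-\alpha\sum_{j=0}^{k-1}\Big(\frac t{1+t}\Big)^j\leq k-\frac74\alpha\leq0 .
\]
For $k=2$ we have $h(t)=1-\alpha/3+(2-\alpha)t-(\alpha-1)t^2$, so $h'(t)\leq4-3\alpha\leq1/10$ for $t\geq1$. With $s=t'-t$, we get $h(t')-h(t)=sh'(t)-(\alpha-1)s^2\leq s/10-3s^2/10\leq1/120$. This proves \eqref{eq:h-monotone}.

Next we claim that, for all $y\geq0$,
\begin{equation}\label{eq:h-bound}
h(y)\leq\frac{\alpha k}{k+1}+(\alpha-1)F(\min\{y,1\}).
\end{equation}
For $y\leq1$, this is a rearrangement of $\varphi_k(y)\leq\alpha$. For $y>1$ and $k\geq3$, it follows from $h(y)\leq h(1)$. For $y>1$ and $k=2$, the right-hand side equals $\alpha-1/3$, while $h(y)\leq h(1)+\eta=4-7\alpha/3+1/120$. The latter is at most $\alpha-1/3$ because $\alpha\geq1.3025$.

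Inequality \eqref{eq:leader} follows from \eqref{eq:h-bound} and $D(x)\geq k/(k+1)+x$. For \eqref{eq:follower}, let $x\geq1$. If $y\leq x$, then
\[
\Delta(1,x,y)=\alpha D(x)-D(y)+(\alpha-1)I(y)\geq(\alpha-1)I(y).
\]
If $y>x$, then \eqref{eq:h-monotone} gives
\[
\Delta(1,x,y)\geq\alpha D(x)-h(x)-\eta=(\alpha-1)I(x)+(\alpha-1)D(x)-\eta\geq(\alpha-1)I(x),
\]
since $(\alpha-1)D(x)\geq\frac3{10}\cdot\frac23>\eta$.
\end{proof}

We return to the closed walk $\pi$. Call a visit $v$ a \emph{leader} if $x_v<w_v$, and a \emph{follower} otherwise. By \eqref{eq:follower}, every follower $u$ has $\Delta_u\geq0$. The first visit is a leader, so we can assign each follower to the last leader that entered before it. For a leader $v$, let $T_v$ be the sum of $\Delta_v$ and of $\Delta_u$ over the followers $u$ assigned to $v$. We must show that $\sum_vT_v\geq0$, where the sum is over the leaders.

Fix a leader $v$ and write $(w,x,y)=(w_v,x_v,y_v)$. There are two cases.

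\medskip\noindent\emph{Case 1: the next leader $v'$ enters while $v$ is present.}
Then $w_{v'}>x_{v'}\geq w$. By Lemma~\ref{lem:constants}(a), $\alpha-1\leq k+1$. So \eqref{eq:leader} gives
\begin{equation}\label{eq:case1}
T_v\geq\Delta_v\geq xw^k-w^{k+1}\geq x_vw_v^k-x_{v'}w_{v'}^k .
\end{equation}

\noindent\emph{Case 2: no other leader enters while $v$ is present.}
Let $u_1,\dots,u_q$ be the visits that enter after $v$ and are present at its exit. All of them are followers assigned to $v$. Number them in reverse order of exit, so that $u_1$ exits last, and put $t_j=w_{u_1}+\dots+w_{u_j}$, with $t_0=0$. Any other visit counted in $y$ was already present at the entry of $v$. Hence $t_q\geq y-x$.

Since $v$ is present at the entry of $u_j$, we have $x_{u_j}\geq w$. Since $u_1,\dots,u_{j-1}$ are present at its exit, we have $y_{u_j}\geq t_{j-1}$. Put $G(t)=F(\min\{t,w\})$. By \eqref{eq:follower},
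\[
\Delta_{u_j}\geq(\alpha-1)\,I\big(w_{u_j},\min\{t_{j-1},w\}\big)\geq(\alpha-1)\big(G(t_j)-G(t_{j-1})\big).
\]
The function $G$ is non-decreasing and has Lipschitz constant $w^k$ on $[0,\infty)$. Summing over $j$, we obtain
\[
\sum_{j=1}^q\Delta_{u_j}\geq(\alpha-1)G(t_q)\geq(\alpha-1)\big(G(y)-xw^k\big).
\]
Adding \eqref{eq:leader} for $v$ itself yields
\begin{equation}\label{eq:case2}
T_v\geq x_vw_v^k .
\end{equation}

Now sum \eqref{eq:case1} or \eqref{eq:case2}, whichever applies, over all leaders. Each term $x_vw_v^k$ is added once and subtracted at most once. So $\sum_vT_v\geq0$, as required.
\end{proof}

Theorem~\ref{thm:upper} remains true if resources of degree $0$ are allowed, since a closed walk then has value $(\alpha-1)\sum_vw_v\geq0$. It therefore covers all polynomials of degree at most $d$ with non-negative coefficients.

\section{Improvement cycles and games without approximate equilibria}\label{sec:lower}

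This section proves the lower bounds, Theorems~\ref{thm:cycle} and~\ref{thm:nonexistence}. Both come from the game in Definition~\ref{def:game}, which is analyzed in Lemmas~\ref{lem:ordered} and~\ref{lem:unordered}. Throughout, $d\geq2$.

The game turns the closed walk displayed before Theorem~\ref{thm:upper} into a recursive structure. A root player is driven off her current strategy by lighter players, who crowd her resources. They are driven by still lighter players, and so on for $m$ levels. The last level is driven by the root herself, through resources that we call sensors. When $\alpha<\alpha_d$, the total of the weighted costs needed at each level decreases geometrically. For large $m$, the sensors therefore cost the root almost nothing.

\topic{Parameters.}
Let $n\geq1$ be an integer, and let $y\in(0,1)$ and $\gamma>0$. Put $\eps=y/n$, $M=(1+y)^d$ and $g=n\gamma$. Assume that
\begin{equation}\label{eq:R}
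1\leq\alpha<R(n,y,g):=\frac{M+\eps\sum_{j=1}^n(j\eps)^d}{1+\eps\sum_{j=1}^n(1+j\eps)^d+2yg}.
\end{equation}
For $j=1,\dots,n$, let $A_j=\alpha((1+j\eps)^d+g)$ and $B_j=\alpha g-(j\eps)^d$, so that $A_j+B_j>0$. The upper bound in \eqref{eq:R} is equivalent to $\eps\sum_j(A_j+B_j)<M-\alpha$. In particular, $M>\alpha$. Define
\[
p_j=\frac{MA_j+\alpha B_j}{M^2-\alpha^2},\qquad q_j=\frac{\alpha A_j+MB_j}{M^2-\alpha^2}.
\]
These numbers satisfy
\begin{equation}\label{eq:pq}
Mp_j=\alpha\big(q_j+(1+j\eps)^d+g\big),\qquad Mq_j+(j\eps)^d=\alpha\,(p_j+g).
\end{equation}
Since $(1+y)j\eps\leq1+j\eps$, we have $M(j\eps)^d\leq(1+j\eps)^d$. This gives $q_j>0$, and then $p_j>0$ by \eqref{eq:pq}. Moreover,
\begin{equation}\label{eq:lambda}
p_j+q_j=\frac{A_j+B_j}{M-\alpha},\qquad\text{and so}\qquad\lambda:=\eps\sum_{j=1}^n(p_j+q_j)<1 .
\end{equation}
As $\eps<1$, $\lambda<1$ and $\alpha<M$, we can fix an integer $m\geq1$ with
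\begin{equation}\label{eq:m}
\eps^{-m}\geq d\qquad\text{and}\qquad\alpha\,(1+12dM\lambda^m)<M .
\end{equation}
Let $K=\lfloor\eps^{-m}/d\rfloor$. Then $K\eps^m\leq1/d$ and $\eps^{-m}\leq2dK$.

\topic{The game.}
Resources are indexed by \emph{types}. Each type $\tau$ has a depth in $\{0,\dots,m\}$, a \emph{color} in $\{0,1\}$ and a \emph{scale} $a(\tau)>0$. There are two types of depth $0$. They have scale $1$, and their colors are $0$ and $1$. A type $\tau$ of depth $t<m$ has the following two children of depth $t+1$ for each $j\in\{1,\dots,n\}$:
\begin{itemize}
\item $\tau_{j,\sOut}$, with scale $p_ja(\tau)$ and the same color as $\tau$;
\item $\tau_{j,\sIn}$, with scale $q_ja(\tau)$ and the opposite color.
\end{itemize}
By \eqref{eq:lambda}, the scales of the types of depth $m$ add up to $2(\lambda/\eps)^m$. Below, $X$ denotes the load of a resource.

\framed{\begin{definition}\label{def:game}
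The game $\mathcal G(n,y,\gamma,\alpha)$ is built as follows.

\smallskip
\emph{Main resources.} For each type $\tau$ of depth $t<m$ and each $r\in\{1,\dots,K\}$, there is a resource $e(\tau,r)$ with latency $a(\tau)(X/\eps^t)^d$.

\smallskip
\emph{Sensors.} For each type $\tau$ of depth $m$, there is a single resource with latency $Ma(\tau)X^d$. We denote it by $e(\tau,r)$ for every $r$.

\smallskip
\emph{The root.} The root is a player of weight $1$ with two strategies, $0$ and $1$. Strategy $b$ consists of the $K$ main resources of depth $0$ and color $b$, and of all sensors of color $b$.

\smallskip
\emph{Crews.} Each main resource $e=e(\tau,r)$ of depth $t$ has its own \emph{crew} of $n$ players $v_1,\dots,v_n$, each of weight $\eps^{t+1}$. Player $v_j$ has two strategies. Strategy $\sIn$ contains $e$ and $e(\tau_{j,\sIn},r)$, and strategy $\sOut$ contains $e(\tau_{j,\sOut},r)$. We call $e(\tau_{j,\sIn},r)$ and $e(\tau_{j,\sOut},r)$ the two \emph{lower resources} of $v_j$.

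\smallskip
\emph{Guards.} For each such crew and each pair $i<j$, there is a resource with latency $\gamma\,a(\tau)(X/\eps^{t+1})^d$. It belongs to strategy $\sOut$ of $v_i$ and to strategy $\sIn$ of $v_j$.

\smallskip
The strategies contain no other resources.
\end{definition}}

Main resources and sensors inherit the depth, color and scale of their type. A main resource of depth $t$ and scale $a$ can be used only by its crew and by one further player, of weight $\eps^t$. If $j$ crew members use it, its latency is $a(1+j\eps)^d$ with that player and $a(j\eps)^d$ without her. A sensor can be used only by the root and by $K$ players of total weight at most $1/d$. Since $(1+1/d)^d<3$, the latency of any main resource or sensor is at most $3M$ times its scale.

A crew is \emph{ordered} in a state if its members playing $\sIn$ are $v_1,\dots,v_j$ for some $j\in\{0,\dots,n\}$. A state is \emph{ordered} if all crews are ordered.

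\begin{lemma}\label{lem:ordered}
From every ordered state of $\mathcal G(n,y,\gamma,\alpha)$, some $\alpha$-improvement move leads to another ordered state.
\end{lemma}

\begin{proof}
Fix an ordered state. Call a main resource or a sensor \emph{hot} if its color is the current strategy of the root, and \emph{cold} otherwise. A main resource is \emph{ready} if it is hot and its whole crew plays $\sIn$, or if it is cold and its whole crew plays $\sOut$. Sensors always count as ready. We use two observations.
\begin{itemize}
\item[(i)] Let $f$ be a ready lower resource of a player $v$, with scale $a_*$. Keep the strategies of the other players fixed. If $v$ uses $f$, she pays at least $Ma_*$ for it when $f$ is hot, and at most $a_*$ when $f$ is cold. For a main resource this is immediate. A hot sensor carries the root, so its latency is at least $Ma_*$. A cold sensor does not, so its latency is at most $Ma_*d^{-d}\leq a_*$.
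\item[(ii)] In an ordered state, each guard has at most one user. So in any ordered state, a crew member of a resource of scale $a$ pays at most $(n-1)\gamma a<ga$ for guards.
\end{itemize}

Suppose first that all main resources are ready. The root pays at least $KM$. If she switches, she pays $K$ for main resources and at most $3M\cdot2(\lambda/\eps)^m\leq12dM\lambda^mK$ for sensors. By \eqref{eq:m}, this is an $\alpha$-improvement move, and it keeps the state ordered.

Otherwise, let $e$ be a main resource of maximum depth among those that are not ready. Let $a$ be its scale and $v_1,\dots,v_n$ its crew. All lower resources of these players are ready.

If $e$ is hot, let $v_j$ be the first crew member who plays $\sOut$. Her current lower resource is hot and the other one is cold. By (i), she pays at least $Mp_ja$. Switching to $\sIn$ keeps the state ordered. By (i) and (ii), she then pays less than $(q_j+(1+j\eps)^d+g)\,a$. By the first equation in \eqref{eq:pq}, this is an $\alpha$-improvement move.

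If $e$ is cold, let $v_j$ be the last crew member who plays $\sIn$. Again her current lower resource is hot and the other one is cold. She pays at least $(Mq_j+(j\eps)^d)\,a$. Switching to $\sOut$ keeps the state ordered, and she then pays less than $(p_j+g)\,a$. By the second equation in \eqref{eq:pq}, this is an $\alpha$-improvement move.
\end{proof}

The guards matter only for the remaining states. A guard is $2^d$ times more expensive for two users than for one. For large $d$, it can therefore destabilize the states that are not ordered while adding almost nothing to the costs in ordered states.

\begin{lemma}\label{lem:unordered}
Suppose that $2^d\gamma\geq\alpha\,(g+M+3Mq_j)$ for all $j$. Then every state of $\mathcal G(n,y,\gamma,\alpha)$ that is not ordered has an $\alpha$-improvement move.
\end{lemma}

\begin{proof}
Take a crew that is not ordered, and let $a$ be the scale of its main resource $e$. Let $v_j$ be its first member who plays $\sOut$. Some later member plays $\sIn$ and shares a guard with $v_j$. So $v_j$ pays at least $2^d\gamma a$.

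Let $v_j$ switch to $\sIn$. Since $v_1,\dots,v_{j-1}$ play $\sIn$, she is alone on each of her $j-1$ guards, and pays less than $ga$ for them. She pays at most $Ma$ for $e$, and at most $3Mq_ja$ for her lower resource. By the assumption, the switch is an $\alpha$-improvement move.
\end{proof}

We can now show that Theorem~\ref{thm:upper} is optimal.

\begin{theorem}\label{thm:cycle}
For every $d\geq2$ and $1\leq\alpha<\alpha_d$, some game in $\WCG(d)$ has a cycle of $\alpha$-improvement moves, and hence has no $\alpha$-approximate potential function.
\end{theorem}

\begin{proof}
By continuity, there is $y\in(0,1)$ with $\varphi_d(y)>\alpha$. As $n\to\infty$ and $g\to0$,
\[
R(n,y,g)\to\frac{(1+y)^d+\int_0^yt^d\,dt}{1+\int_1^{1+y}t^d\,dt}=\varphi_d(y).
\]
So \eqref{eq:R} holds for some $n$ and $\gamma$. Start from the state in which all crew members play $\sOut$ and the root plays $0$. Lemma~\ref{lem:ordered} gives an infinite sequence of $\alpha$-improvement moves. The game is finite, so some state repeats.
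\end{proof}

For our second lower bound, define
\[
\beta_d=\max_{0\leq y\leq1}\frac{(1+y)^d+y^{d+1}}{1+y(1+y)^d}.
\]
Taking $y=d^{1/d}-1$ gives $\beta_d\geq d/(1+dy)$. Since $\exp(t)\leq1+t+t^2$ on $[0,1]$, we have $dy\leq\ln d+(\ln d)^2/d<\ln d+1$. Hence $\beta_d>d/(2+\ln d)$.

\begin{theorem}\label{thm:nonexistence}
Some game in $\WCG(d)$ has no $\alpha$-approximate pure Nash equilibrium if
\begin{itemize}
\item[(a)] $d\geq2$ and $1\leq\alpha<\beta_d$, or
\item[(b)] $d\geq40$ and $1\leq\alpha\leq\alpha_d-10\,d^32^{-d/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $n=1$. As $g\to0$, $R(1,y,g)$ tends to the fraction in the definition of $\beta_d$. So \eqref{eq:R} holds for some $y\in(0,1)$ and $\gamma>0$. For $n=1$ every state is ordered, and the claim follows from Lemma~\ref{lem:ordered}.

(b) Put $\delta=d^32^{-d/2}$, which is less than $1/10$ for $d\geq40$. Choose
\[
y=d^{2/(d+1)}-1\in(0,1),\qquad n=\Big\lceil\frac{2^{d/2}}{4d}\Big\rceil\leq\frac{2^{d/2}}{3d},\qquad\gamma=8d^42^{-d}.
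\]
Then $g\leq8\delta/3<1$. Also $(1+y)^{d+1}=d^2$, so $M=d\mu_d$ and $d^2/2\leq M\leq d^2$. Finally, $\eps M\leq d^2/n\leq4\delta$.

We first verify \eqref{eq:R}. The denominator of $R(n,y,g)$ is at most
\[
1+\int_1^{1+y}t^d\,dt+\eps M+2g\leq1+\frac{d^2-1}{d+1}+4\delta+\frac{16}3\delta=d+\frac{28}3\delta .
\]
Using $\mu_d\leq d$, and $\alpha_d-\mu_d<2^{-d-1}<2\delta/3$ from Lemma~\ref{lem:constants}(a), we obtain
\[
R(n,y,g)\geq\frac{d\mu_d}{d+28\delta/3}\geq\mu_d-\frac{28}3\delta>\alpha_d-10\delta\geq\alpha .
\]
So \eqref{eq:R} holds, and also $\alpha<\mu_d\leq d$.

Next we verify the assumption of Lemma~\ref{lem:unordered}. By \eqref{eq:lambda},
\[
q_j\leq\frac{\alpha(M+2g)}{M-\alpha}\leq\frac{d(M+2)}{M-d}\leq2d .
\]
Therefore $\alpha(g+M+3Mq_j)\leq d(1+d^2+6d^3)\leq8d^4=2^d\gamma$. By Lemmas~\ref{lem:ordered} and~\ref{lem:unordered}, every state of $\mathcal G(n,y,\gamma,\alpha)$ has an $\alpha$-improvement move.
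\end{proof}

In these games every player has only two strategies, so all the moves above are best responses. Theorems~\ref{thm:upper} and~\ref{thm:nonexistence} together give the following.

\begin{corollary}\label{cor:threshold}
For all $d\geq2$ we have $\beta_d\leq\theta_d\leq\alpha_d$. Moreover, as $d\to\infty$,
\[
\theta_d=d^{\frac{d-1}{d+1}}+O\big(d^32^{-d/2}\big)=d-2\ln d+o(1).
\]
\end{corollary}

There is also a computational consequence. Christodoulou et al.~\cite[Section~5]{CGGPW} prove the following for fixed $d\geq2$ and $\alpha\geq1$. If some weighted congestion game whose latencies are polynomials of degree at most $d$ with non-negative coefficients has no $\alpha$-approximate pure Nash equilibrium, then it is NP-hard to decide whether a given such game has one. Our examples rest on finitely many strict inequalities, so their weights and coefficients can be made rational by a small perturbation.

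\begin{corollary}\label{cor:hard}
For fixed $d$ and $\alpha$ as in Theorem~\ref{thm:nonexistence}, it is NP-hard to decide whether a weighted congestion game with polynomial latencies of degree at most $d$ has an $\alpha$-approximate pure Nash equilibrium. For $\alpha\geq\alpha_d$, the answer is always yes.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have determined the threshold for convergence for every degree. The threshold $\theta_d$ for existence is not determined exactly. For large $d$ the remaining gap is exponentially small, but for $d=2$ we know only that $1.139<\theta_2<1.307$. The loss in our construction comes from the guards, which cost something even when they have a single user. Is $\theta_d=\alpha_d$, or are there factors for which equilibria always exist although improvement moves may cycle?

Three further questions seem natural. First, Definition~\ref{def:potential} gives no efficient way to evaluate the potential, and a closed formula achieving $\alpha_d$ would be useful for algorithms. Second, our lower bounds use very many players and a very wide range of weights. How do the thresholds depend on these two parameters? Third, we have not studied the approximate price of stability, which is bounded in~\cite{CF} for factors in $[d,d+1]$. Its tight value for factors between $\alpha_d$ and $d+1$ remains open.

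\end{document}
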